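\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem*{main}{Main result}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\rep}[1]{\mathbf{#1}}
\newcommand{\repb}[1]{\overline{\mathbf{#1}}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\GSM}{\mathcal{G}_{\rm SM}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\ep}{\epsilon}
\newcommand{\nn}{\nonumber\\}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}

\title{\bf A three-generational ${\rm SU}(7)$ model without flavor symmetries:
the vacuum, mass hierarchies, and the CKM mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a renormalizable, non-supersymmetric $\SU(7)$ theory that generates the mass hierarchies of all nine charged fermions and the full CKM matrix. It has $133$ chiral fermions and one light Higgs doublet, and no global or discrete symmetry is imposed. We give a Higgs potential whose global minimum is known in closed form, and prove that this vacuum survives arbitrary small changes of the potential once four mass parameters are readjusted. Two ratios of symmetry breaking scales, $\eta$ and $\kappa$, then fix the tree-level spectrum: $(y_u,y_c,y_t)\sim(\eta^2\kappa^2,\kappa^2,1)$ and $(y_d,y_s,y_b)\sim(y_e,y_\mu,y_\tau)\sim\eta\,(\eta\kappa,\kappa,1)$. No gauge-invariant Yukawa operator of any dimension can undo these suppressions. The renormalizable Yukawa matrices are obtained exactly and inverted analytically. All thirteen flavor parameters of the charged sector, including the CP phase and the quark--lepton mass splittings, are reproduced with couplings of order one. Gauge coupling unification and the size of the neutrino masses are not explained.
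\end{abstract}

\tableofcontents

%==================================================================
\section{Introduction}
%==================================================================

The $\SU(5)$ and ${\rm SO}(10)$ Grand Unified Theories (GUTs)~\cite{GG,FM} account for the quantum numbers of one generation of the Standard Model (SM). They contain three identical copies of that generation, so they give no reason why the Yukawa couplings spread over five orders of magnitude. Georgi proposed that a larger group $\SU(N)$ should distinguish the generations~\cite{Georgi}, and Frampton found three-generational fermion sets for $\SU(7)$~\cite{Frampton}.

Several authors have tried to derive the mass hierarchies in this framework, starting with Ref.~\cite{Barr80}. Barr argued that the ``doubly lopsided'' texture~\cite{BabuBarr,HM}, in which only the $\rep{10}$'s of $\SU(5)$ are hierarchical, can arise from loop-induced operators in $\SU(8)$~\cite{Barr8}. He also obtained it from the chain of breaking scales in a supersymmetric $\SU(7)$ model~\cite{Barr7}, which is the closest in spirit to the present work. An $\SU(9)$ model uses four discrete symmetries~\cite{DFKN}. A supersymmetric $\SU(12)$ model needs no flavor symmetry and includes neutrinos, but it has thousands of fermions and gives $M_e=M_d^T$~\cite{AFK}.

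Chen, Mao, Teng, Wang and Zhao conjectured that the symmetry breaking pattern of a GUT can produce the observed masses and mixings from Yukawa couplings of order one~\cite{source}. They tested this in a two-generational $\SU(7)$ model. The charm mass came out suppressed, but they also found $m_s\approx m_b$, $m_s=m_\mu$ and $m_b=m_\tau$, and they concluded that $\SU(7)$ cannot give a realistic spectrum for three generations. The program has since moved to an $\SU(8)$ theory with $156$ chiral fermions and $547$ Higgs components~\cite{CMT,Chen24a,Chen24b}. That theory describes the masses and CKM pattern of three generations. It does so with three intermediate scales, emergent global symmetries, and a set of gravity-induced $d=5$ operators that break them.

To our knowledge, none of these three-generational models derives its hierarchical vacuum expectation values (VEVs), together with the composition of the light Higgs doublet, from a minimum of a complete potential. This matters, because the hierarchies depend on both. Our purpose is to establish the conjecture of Ref.~\cite{source} for the charged fermions at tree level without assuming either, and to do so in $\SU(7)$.

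\begin{main}
Consider the non-supersymmetric $\SU(7)$ theory with
\begin{align}
\{f_L\}&=[8\times\repb{7}]\oplus[2\times\rep{21}]\oplus\rep{35}\,,\label{eq:fermions}\\
\{H\}&=[3\times\rep{7}]\oplus[2\times\rep{21}]\oplus\rep{35}\oplus\rep{140}\oplus\rep{48}\,,\label{eq:scalars}
\end{align}
and no other symmetry. The following statements hold at tree level.
\begin{enumerate}
\item There is a renormalizable potential whose global minimum is a single gauge orbit and realizes
\begin{equation}\label{eq:chain}
\SU(7)\xrightarrow{M}\SU(5)\otimes\SU(2)_F\otimes{\rm U}(1)\xrightarrow{\eta M}\SU(5)\otimes\SU(2)_F\xrightarrow{\eta\kappa M}\GSM\,.
\end{equation}
For small $\eta,\kappa$ this vacuum persists as a local minimum under all small gauge-invariant changes of the potential, after four mass parameters are readjusted. The allowed size of the change does not shrink as $\eta,\kappa\to0$ (Propositions~\ref{prop:vacuum} and~\ref{prop:stable}).
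\item On an open set of all the other couplings, as $\eta,\kappa\to0$,
\begin{align}
&(y_u,y_c,y_t)\asymp(\eta^2\kappa^2,\ \kappa^2,\ 1)\,,\qquad
(y_d,y_s,y_b)\asymp(y_e,y_\mu,y_\tau)\asymp(\eta^2\kappa,\ \eta\kappa,\ \eta)\,,\nn
&|V_{us}|=\Oc(\eta)\,,\qquad |V_{cb}|=\Oc(\kappa)\,,\qquad |V_{ub}|=\Oc(\eta\kappa)\,,\label{eq:pattern}
\end{align}
where $a\asymp b$ means that $a/b$ and $b/a$ stay bounded (Theorem~\ref{thm:texture}).
\item Every CKM matrix and every charged spectrum with $y_c\ge4y_u$ and $y_e\le y_d\le y_s\le y_b\le y_\tau$ is reproduced exactly by renormalizable couplings given in closed form (Theorem~\ref{thm:fit}).
\end{enumerate}
\end{main}

The SM parameters at the GUT scale obey the inequalities in the third statement, and the couplings that reproduce them are of order one. The theory has $133$ fermions and $286$ Higgs components, counted as in Ref.~\cite{CMT}, so it is smaller than the $\SU(8)$ theory. It needs neither supersymmetry nor non-renormalizable operators.

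Several ingredients are known. Suppression by powers of VEVs is due to Froggatt and Nielsen~\cite{FN}. Equation~\eqref{eq:pattern} is a special case of the doubly lopsided texture, whose agreement with the data was recently examined in Ref.~\cite{CH}. Small electroweak VEVs induced by Higgs mixing terms are used as in Ref.~\cite{source}. The vanishing of an antisymmetric up-type coupling by $\SU(5)$ invariance, and flavons that carry $\SU(5)$ charges, appear in ${\rm U}(2)$ models~\cite{BH,BHRR}; see also Ref.~\cite{DGNN}. Models in which only some SM multiplets form flavor doublets were studied in Refs.~\cite{GT,AGST}. What is new is a complete theory in which these effects follow from one gauge group and a derived vacuum.

Section~\ref{sec:fermion} sets up the fermion sector, and Sec.~\ref{sec:review} describes the obstacles met in the two-generational model. Section~\ref{sec:Higgs} determines the vacuum. Section~\ref{sec:Yukawa} follows the Yukawa couplings through the stages of symmetry breaking. The masses and mixings are derived in Sec.~\ref{sec:masses}, and Sec.~\ref{sec:disc} discusses the results. The stability of the vacuum is proved in App.~\ref{app:stable}.

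All results below are tree-level statements. Like Ref.~\cite{source}, we do not study gauge coupling unification or the proton lifetime. As in other non-supersymmetric GUTs, the ratios of breaking scales are set by tuning scalar masses.

%==================================================================
\section{The fermion sector in $\SU(7)$}\label{sec:fermion}
%==================================================================

\subsection{Conventions}

Let $e_1,\dots,e_7$ be an orthonormal basis of $\mathbb C^7=W\oplus U$. The space $W$ is spanned by the color directions $e_{1,2,3}$ and the weak directions $e_{4,5}$, and $U$ is spanned by $e_{6,7}$. The subgroup that preserves the splitting is $\mathcal G_0={\rm S}({\rm U}(5)\otimes{\rm U}(2))$, and $\SU(2)_F$ acts on $U$. Six times the hypercharge is
\begin{equation}
X=\diag(-2,-2,-2,3,3,0,0)\,.
\end{equation}

Antisymmetric tensors are written as forms, with orthonormal monomials $e_A\wedge e_B\wedge\cdots$. We write $[x]$ for the coefficient of $e_1\wedge\dots\wedge e_7$ in $x$, and $[x]_5$ for that of $e_1\wedge\dots\wedge e_5$. The contraction $\iota_x$ is the adjoint of $x\wedge$. A $\rep{140}$ is a traceless tensor $T^{AB}_C=-T^{BA}_C$, regarded as the map $T(e_C)=\frac12T^{AB}_Ce_A\wedge e_B$. For a matrix or a $\rep{140}$, denoted by $L$, we define
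\begin{equation}
\hat L=\sum_C L(e_C)\wedge\iota_{e_C}\,.
\end{equation}
For a matrix this is the usual action on tensors. Linear maps carry the Hilbert--Schmidt norm. Lorentz-invariant bilinears of Weyl fields are symmetric, so fermion components may be treated as commuting. We abbreviate
\begin{equation}
\ep\equiv\eta\kappa\,.
\end{equation}

\subsection{The fermion content}

The set~\eqref{eq:fermions} is one of Frampton's~\cite{Frampton}. Its anomaly is $-8+2\cdot3+2=0$. We call the fields $\chi_m$ ($m=1,\dots,8$), $\psi_i$ ($i=2,3$) and $\omega$, and decompose them with $I=6,7$ as
\begin{equation}
\psi_i=\xi_i+\sum_IF_{iI}\wedge e_I+n_i\,e_6\wedge e_7\,,\qquad
\omega=\bar\xi+\sum_I\xi_I\wedge e_I+F_0\wedge e_6\wedge e_7\,.
\end{equation}
Table~\ref{tab:fermions} lists the components. There are four $\rep{10}$'s and one $\repb{10}$, and there are eight $\repb5$'s and five $\rep5$'s. Three generations therefore remain light.

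\begin{table}[htp]
\centering
\begin{tabular}{c|lll}
\hline\hline
$\SU(7)$ & \multicolumn{3}{c}{$\SU(5)\otimes\SU(2)_F$}\\ \hline
$\repb7:\ \chi_m$ & $(\repb5,\rep1):\ \chi_{m\alpha}$ & $(\rep1,\rep2):\ \chi_{mI}$ & \\
$\rep{21}:\ \psi_i$ & $(\rep{10},\rep1):\ \xi_i$ & $(\rep5,\rep2):\ F_{iI}$ & $(\rep1,\rep1):\ n_i$\\
$\rep{35}:\ \omega$ & $(\repb{10},\rep1):\ \bar\xi$ & $(\rep{10},\rep2):\ \xi_I$ & $(\rep5,\rep1):\ F_0$\\
\hline\hline
\end{tabular}
\caption{The fermions. The index $\alpha$ runs from $1$ to $5$.}\label{tab:fermions}
\end{table}

%==================================================================
\section{Lessons from the two-generational $\SU(7)$ model}\label{sec:review}
%==================================================================

This section motivates the Higgs content and the chain~\eqref{eq:chain}. The later proofs do not depend on it.

In Ref.~\cite{source} the mirror fermions $\bar\xi$ get their mass from the coupling $\rep{35_F}\,\rep{35_F}\,\rep{7_H}$. For a single $\rep{35_F}$ this coupling is identically zero, since $\omega\wedge\omega=0$ for a three-form. The analogous fact in $\SU(8)$ is noted in Refs.~\cite{Barr8,CMT}. The symmetric square of the $\rep{35}$ consists of a $\repb{140}$ and a $490$-dimensional irrep, so the smallest Higgs field that couples to $\omega\omega$ is a $\rep{140}$.

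A second obstacle is group theoretical. The top quark needs a Higgs doublet $H$ in the direction $H\wedge e_6\wedge e_7$ of the $\rep{35_H}$. An index $I$ on a $\rep{10}$ then costs one more VEV in the up-type coupling, but one fewer in the down-type coupling, which involves $H^*$. Plain power counting thus gives opposite hierarchies in the two sectors. We avoid this by making the $\rep{21_H}$ VEV $\Phi=\eta M$ the larger intermediate scale. The mirror fermions then pair mainly with $\xi_2$, and $\xi_6$ mixes with $\xi_2$ by an angle $\ep M/\Phi=\kappa$ that is common to both sectors.

This creates a third obstacle. The operator $\varepsilon^{IJ}Q_Iu^c_JH\Phi^*/M$ would give $y_u\sim y_c\sim y_b$. It is forbidden as long as $\SU(5)$ is unbroken, because the $\rep{10}\,\rep{10}\,\rep{5}$ coupling is symmetric. We therefore break $\SU(5)$ only at the last stage, together with $\SU(2)_F$. The $\rep{140}$ contains a $(\rep{24},\rep2)$ that does both, and the same VEV separates the quarks from the leptons.

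%==================================================================
\section{The Higgs sector and the VEV generations}\label{sec:Higgs}
%==================================================================

\subsection{The Higgs fields}

We denote the fields in Eq.~\eqref{eq:scalars} by $S_{1,2,3}\in\rep7$, $A_{1,2}\in\rep{21}$, $K\in\rep{35}$, $T\in\rep{140}$ and the real adjoint $\Sigma$. It is convenient to use $P=\Sigma/M+\frac27\mathbb I$, a Hermitian matrix of trace $2$. Four multiplets of $\mathcal G_0$ will be lighter than $M$:
\begin{align}
\Phi&\in(\rep1,\rep1):\quad A_1\supset\Phi\,e_6\wedge e_7\,, &
\phi&\in(\rep1,\rep2):\quad S_1\supset\textstyle\sum_I\phi_Ie_I\,,\nn
\Delta&\in(\rep{24},\rep2):\quad T\supset\textstyle\sum_Ie_I\wedge\Delta_I\,, &
H&\in(\rep5,\rep1):\quad K\supset H\wedge e_6\wedge e_7\,.\label{eq:light}
\end{align}
Here the $\Delta_I$ are traceless matrices on $W$, and $(e_I\wedge\Delta_I)(u)=e_I\wedge\Delta_Iu$. We write $\zeta_I=(\phi_I,\Delta_I)$ for the flavor doublets.

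The gauge coupling is asymptotically free, since its one-loop coefficient is
\begin{equation}
b_0=\tfrac{11}{3}\cdot7-\tfrac23(4+5+5)-\tfrac13\left(\tfrac32+5+5+\tfrac{55}2\right)-\tfrac16\cdot7=\tfrac{13}{6}>0\,.
\end{equation}

\subsection{The Higgs potential and its global minimum}

Fix positive numbers $\tau,\sigma,\rho,\alpha,\beta$ of order one, and let $Z=\iota_{S_1}T$, which is a $7\times7$ matrix. Define
\begin{subequations}\label{eq:V}
\begin{align}
V_0={}&\|M^2(P^2-P)\|^2\label{eq:Va}\\
&+\|M(\hat P-2)A_1\|^2+\big(\|A_1\|^2-\eta^2M^2\big)^2+\|M(P-1)S_1\|^2+\big(\|S_1\|^2-\ep^2M^2\big)^2\label{eq:Vb}\\
&+\|MTP\|^2+\|M(\hat P-1)T\|^2\label{eq:Vc}\\
&+\|S_1\wedge T\|^2+\|Z-Z^\dagger\|^2+\|T^\dagger T-\tau Z-6\tau^2\ep^2M^2(1-P)\|^2\label{eq:Vd}\\
&+\|M(\hat P-2)K\|^2+\|\hat T^\dagger K-3\tau\,\iota_{S_1}K\|^2+\big(\|K\|^2-v^2\big)^2\label{eq:Ve}\\
&+\|MS_2+\sigma\,\iota_{S_1}A_1\|^2+\|MS_3-\rho\,\iota_{A_1}K\|^2+\|MA_2-\alpha\,\iota_{S_1}K-\beta S_3\wedge S_1\|^2\,.\label{eq:Vf}
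\end{align}
\end{subequations}
Each squared expression is gauge covariant and at most quadratic in the fields. Hence $V_0$ is gauge invariant, renormalizable and non-negative.

\begin{prop}\label{prop:vacuum}
For all $\eta,\ep>0$ and $v\ge0$, the global minimum of $V_0$ is the single gauge orbit on which $P$ is the projector onto $U$ and
\begin{align}
A_1&=\eta M\,e_6\wedge e_7\,, & S_1&=\ep M\,e_7\,, & T&=\tau\ep M\,e_7\wedge X\,, & S_2&=\sigma\eta\ep M\,e_6\,,\nn
K&=v\,e_5\wedge e_6\wedge e_7\,, & S_3&=\rho\eta v\,e_5\,, & A_2&=v\,e_5\wedge(a_6e_6+a_7e_7)\,,\label{eq:VEVs}
\end{align}
where $a_6=\alpha\ep$ and $a_7=\beta\rho\eta\ep$.
\end{prop}

\begin{proof}
We solve $V_0=0$ line by line. Line~\eqref{eq:Va} makes $P$ a projector of trace $2$, and we rotate its image to $U$. The operator $\hat P$ then counts the indices in $U$. Line~\eqref{eq:Vb} puts $A_1$ in $\Lambda^2U$ and $S_1$ in $U$ and fixes their norms. A $\mathcal G_0$ rotation brings both to the stated form.

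Line~\eqref{eq:Vc} gives $T=\sum_Ie_I\wedge\Delta_I$ with matrices $\Delta_I$ on $W$, which are traceless because $T$ is. The three terms of line~\eqref{eq:Vd} give in turn
\begin{equation}
\Delta_6=0\,,\qquad \Delta_7=\Delta_7^\dagger\,,\qquad(\Delta_7-3\tau\ep M)(\Delta_7+2\tau\ep M)=0\,.
\end{equation}
Since $\Delta_7$ is traceless, the two eigenvalues have multiplicities $2$ and $3$. Thus $\Delta_7=\tau\ep MX$ after an $\SU(5)$ rotation.

In line~\eqref{eq:Ve}, the first term gives $K=H\wedge e_6\wedge e_7$. We have $\hat T^\dagger=\tau\ep M\hat X\iota_{e_7}$ and $\iota_{e_7}K=H\wedge e_6$, so the second term gives $XH=3H$. Hence $H$ is a weak doublet of norm $v$, which $\SU(2)_W$ rotates to $ve_5$. Finally, line~\eqref{eq:Vf} determines $S_2$, $S_3$ and $A_2$. The resulting configuration annihilates every term.
\end{proof}

The small electroweak VEVs in $S_3$ and $A_2$ are induced by cubic terms with coefficients of order $M$. No small cubic coupling is needed for them, in contrast to the $\nu$-term of Ref.~\cite{source}.

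\subsection{General Higgs potentials}

The sum of squares in Eq.~\eqref{eq:V} is a special choice of couplings. The next statement shows that the vacuum does not rely on that choice. We set $v=0$, since only the direction of the light doublet matters for the Yukawa couplings.

\begin{prop}\label{prop:stable}
Fix $\tau,\sigma,\rho,\alpha,\beta$ and an integer $d\ge4$. There is a constant $c>0$ with the following property. Let $0<\eta,\kappa<c$, and let $\delta V$ be any real gauge-invariant polynomial of degree at most $d$ whose coefficients, in units of $M$, are smaller than $c$. Then there are $\mu_1,\dots,\mu_4$ such that
\begin{equation}
V=V_0+\delta V+\mu_1\|A_1\|^2+\mu_2\|S_1\|^2+\mu_3\|T\|^2+\mu_4\|K\|^2
\end{equation}
has a $\GSM$-invariant stationary point with these properties.
\begin{enumerate}
\item[(a)] Apart from the gauge directions and one massless doublet in $H$, all scalars have positive squared masses.
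\item[(b)] The heavy scalars are $\mathcal G_0$-covariant analytic functions of the fields~\eqref{eq:light} and their conjugates, with bounds independent of $\eta$ and $\kappa$.
\item[(c)] $\Phi=\eta M$, $\zeta_7=\Oc(\ep M)$ and $\zeta_6=\Oc(\eta\ep M)$. The ratios $\zeta_7/\ep$ and $\zeta_6/(\eta\ep)$ are continuous in $(\delta V,\eta,\kappa)$, including at $\eta=\kappa=0$. For $\delta V=0$ the vacuum is that of Eq.~\eqref{eq:VEVs}.
\end{enumerate}
\end{prop}

The proof is in App.~\ref{app:stable}. The essential point is that $c$ does not depend on $\eta$ or $\kappa$. Only the four mass parameters have to be adjusted more finely as the hierarchies grow.

%==================================================================
\section{The symmetry breaking pattern and Yukawa couplings}\label{sec:Yukawa}
%==================================================================

The most general renormalizable Yukawa couplings are
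\begin{align}
-\mathcal L_Y={}&\tfrac12Y_{ij}[\psi_i\wedge\psi_j\wedge K]+G^q_i[\psi_i\wedge\omega\wedge A_q]+\tfrac12h\,[\hat T\omega\wedge\omega]\nn
&+\lambda^p_{im}\,\chi_{mA}\psi_i^{AB}(S_p^B)^*+\tfrac12z_{im}\,\chi_{mC}\psi_i^{AB}(T^{AB}_C)^*\nn
&+\tfrac12f^q_m\,\chi_{mA}\omega^{ABC}(A_q^{BC})^*+\tfrac12r^q_{mn}\,\chi_{mA}\chi_{nB}A_q^{AB}+H.c.\,,\label{eq:LY}
\end{align}
with $p=1,2,3$ and $q=1,2$. The matrix $Y$ is symmetric and the $r^q$ are antisymmetric. We regard $\lambda^p_i$, $z_i$ and $f^q$ as row vectors in the eight-dimensional space of the $\chi_m$. A unitary rotation of $(\psi_2,\psi_3)$ gives $G^1=(G,0)$, and we write $G^2=(g_2,g_3)$. We assume $G\ne0$.

In Secs.~\ref{sec:stage1}--\ref{sec:EW} we insert the VEVs~\eqref{eq:VEVs}, with no expansion in $\eta$ or $\kappa$. Section~\ref{sec:all} treats general potentials and operators.

\subsection{The ${\rm U}(1)$ symmetry breaking}\label{sec:stage1}

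The VEV of $A_1$ gives the charged fermions the mass terms
\begin{equation}
\eta M\left(G\,[\xi_2\wedge\bar\xi]_5+f^1_m\,\chi_{m\alpha}F_0^\alpha\right).
\end{equation}
The remaining $\rep{10}$'s are the singlet $\xi_3$ and the doublet $(\xi_6,\xi_7)$ of $\SU(2)_F$.

\subsection{The $\SU(5)\otimes\SU(2)_F\to\GSM$ symmetry breaking}

Here $\hat T=\tau\ep M\,e_7\wedge\hat X$, so only $\bar\xi$ and $\xi_6$ contribute to the coupling $h$. Since $X$ is traceless on $W$, we have $\hat X\bar\xi\wedge\xi_6=-\hat X\xi_6\wedge\bar\xi$. Therefore
\begin{equation}
\tfrac12h[\hat T\omega\wedge\omega]
=\tfrac12h\tau\ep M\,[\hat X\bar\xi\wedge\xi_6-\hat X\xi_6\wedge\bar\xi]_5
=-h\tau\ep M\,[\hat X\xi_6\wedge\bar\xi]_5\,.
\end{equation}
On the components $Q$, $u^c$ and $e^c$ of a $\rep{10}$, the eigenvalues of $\hat X$ are $(x_Q,x_u,x_e)=(1,-4,6)$. For each species $a=Q,u,e$, the mirror fermion pairs with $\xi_2-x_a\theta\,\xi_6$, where $\theta=h\tau\kappa/G$. The light fields $\xi^{(1)},\xi^{(2)},\xi^{(3)}$ thus enter as
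\begin{equation}\label{eq:light10}
(\xi_7,\xi_6,\xi_2,\xi_3)=\big(\xi^{(1)},\ c_a\xi^{(2)},\ s_a\xi^{(2)},\ \xi^{(3)}\big)\,,\qquad
c_a=\frac1{\sqrt{1+|x_a\theta|^2}}\,,\quad s_a=x_a\theta\,c_a\,.
\end{equation}

The VEVs of $S_1$, $T$ and $S_2$ give masses to the other four $\rep5$'s,
\begin{equation}
\ep M\sum_\alpha\big(\lambda^1_{im}-\tau X^\alpha_\alpha z_{im}\big)\chi_{m\alpha}F_{i7}^\alpha+\sigma\eta\ep M\,\lambda^2_{im}\,\chi_{m\alpha}F^\alpha_{i6}\,.
\end{equation}
The light $d^c$ and the light lepton doublets $L$ therefore span the kernels of two different $5\times8$ matrices, whose rows are
\begin{equation}\label{eq:rows}
\mathcal R_d=\{\lambda^1_i+2\tau z_i,\ \lambda^2_i,\ f^1\}\,,\qquad
\mathcal R_e=\{\lambda^1_i-3\tau z_i,\ \lambda^2_i,\ f^1\}\,.
\end{equation}
Both have rank five for generic couplings. Let $N_d$ and $N_e$ be $8\times3$ matrices whose columns are orthonormal bases of the two kernels. They differ at order one, because $\phi$ and $\Delta$ have comparable VEVs. This removes the relation $Y_d=Y_e$ for all three generations.

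\subsection{The electroweak symmetry breaking}\label{sec:EW}

The VEVs of $K$, $S_3$ and $A_2$ couple the $\rep{10}$'s and $\repb5$'s to $H=ve_5$ through
\begin{align}
&\tfrac12Y_{ij}[\xi_i\wedge\xi_j\wedge H]_5+g_i[\xi_i\wedge(a_6\xi_7-a_7\xi_6)\wedge H]_5\nn
&\qquad+\chi_{m\alpha}\Big(\rho\eta\,\lambda^3_{im}\xi_i+f^2_m(a_6\xi_6+a_7\xi_7)\Big)^{\alpha\beta}H^*_\beta\,.
\end{align}
To first order in $v$, the light mass matrices are the restrictions of these terms to the light fields. We let the rows refer to $Q$ in $Y_u$ and $Y_d$, and to $e^c$ in $Y_e$. Up to overall signs, Eq.~\eqref{eq:light10} gives
\begin{equation}\label{eq:Yu}
Y_u=\begin{pmatrix}
0&a_6g_2s_u&a_6g_3\\
a_6g_2s_Q&\ Y_{22}s_Qs_u-a_7g_2(s_Qc_u+c_Qs_u)\ &Y_{23}s_Q-a_7g_3c_Q\\
a_6g_3&Y_{23}s_u-a_7g_3c_u&Y_{33}
\end{pmatrix},
\end{equation}
\begin{equation}\label{eq:Yde}
Y_d=E_Q\,\Lambda\,N_d\,,\quad Y_e=E_e\,\Lambda\,N_e\,,\qquad
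E_a=\begin{pmatrix}a_7&0&0\\c_aa_6&s_a\rho\eta&0\\0&0&\rho\eta\end{pmatrix},\quad
\Lambda=\begin{pmatrix}f^2\\\lambda^3_2\\\lambda^3_3\end{pmatrix}.
\end{equation}
Normalizing the light doublet divides all three matrices by the common factor $(1+\rho^2\eta^2+a_6^2+a_7^2)^{1/2}$. We absorb this factor into the definition of the $y$'s. It equals $1.0002$ in the benchmark below.

\subsection{Operators of arbitrary dimension}\label{sec:all}

Now take any vacuum of Proposition~\ref{prop:stable}. Add to Eq.~\eqref{eq:LY} any gauge-invariant fermion bilinears multiplied by polynomials in the scalars, with the powers of $M$ fixed by dimension. Field-dependent kinetic terms may be added too, provided that they are positive definite at the $\mathcal G_0$-invariant point. After canonical normalization, the fermion mass matrix is a $\mathcal G_0$-covariant analytic function of the light scalars.

Consider the gauge transformations $\diag(e^{i\vartheta_0}\mathbb I_5,e^{i\vartheta_6},e^{i\vartheta_7})$ with $5\vartheta_0=-\vartheta_6-\vartheta_7$. We say that a quantity has charge $(n_6,n_7)$ if it acquires the phase $n_6\vartheta_6+n_7\vartheta_7$.

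\begin{table}[htp]
\centering
\begin{tabular}{ccc|ccc|ccc}
\hline\hline
term&charge&order&term&charge&order&term&charge&order\\\hline
$\bar\xi\xi_i$&$(-1,-1)$&$\eta$&$\bar\xi\xi_6$&$(0,-1)$&$\ep$&$\bar\xi\xi_7$&$(-1,0)$&$\eta\ep$\\
$\chi F_0$&$(1,1)$&$\eta$&$\chi F_{i7}$&$(0,1)$&$\ep$&$\chi F_{i6}$&$(1,0)$&$\eta\ep$\\
$\chi\xi_iH^*$&$(-1,-1)$&$\eta$&$\chi\xi_6H^*$&$(0,-1)$&$\ep$&$\chi\xi_7H^*$&$(-1,0)$&$\eta\ep$\\
$\xi_i\xi_jH$&$(0,0)$&$1$&$\xi_i\xi_7H$&$(0,1)$&$\ep$&$\xi_i\xi_6H$&$(1,0)$&$\eta\ep$\\
$\xi_7\xi_7H$&$(0,2)$&$\ep^2$&$\xi_6\xi_6H$&$(2,0)$&$\eta^2\ep^2$&$\xi_6\xi_7H$&$(1,1)$&$\eta\ep^2$\\
\hline\hline
\end{tabular}
\caption{Upper bounds on the coefficients of the fermion bilinears, for $M=1$.}\label{tab:orders}
\end{table}

\begin{lem}\label{lem:orders}
The coefficient of every SM component of a term in Tab.~\ref{tab:orders} equals the listed order times a function that is bounded and continuous in the couplings, $\eta$ and $\kappa$, including at $\eta=\kappa=0$.
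\end{lem}

\begin{proof}
In terms of $(n_6,\,n_7-n_6)$, the fields $\Phi$, $\zeta_7$ and $\zeta_6$ have charges $(1,0)$, $(0,1)$ and $(1,-1)$. Their VEVs are $\eta$, $\ep$ and $\eta\ep$ times continuous functions. Every monomial that can multiply a term of charge $(n_6,n_7)$ therefore contains the factor
\begin{equation}
\eta^{|n_6|}\,\ep^{|n_7-n_6|}\,,
\end{equation}
and so does their convergent sum. This gives all entries except the last, for which it gives only $\eta$.

For the last entry, first consider monomials without $\zeta$. They are invariant under $\SU(5)\otimes\SU(2)_F$, so they multiply $\varepsilon^{IJ}[\xi_I\wedge\xi_J\wedge H]_5$. This vanishes because two-forms commute. Any other monomial contains an even number of $\zeta$'s, since $n_7-n_6=0$. It therefore carries a factor $\ep^2$ in addition to $\eta$.
\end{proof}

%==================================================================
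\section{The SM fermion masses, mixings, and flavor non-universality}\label{sec:masses}
%==================================================================

\subsection{The mass hierarchies}

\begin{thm}\label{thm:texture}
In the setting of Sec.~\ref{sec:all}, suppose that the masses $\bar\xi\xi_i$ have norm $\asymp\eta M$ for each species, and that the mass matrices of the $\rep5$'s have rank five. Then
\begin{equation}\label{eq:texture}
Y_u=D\,C_u\,D\,,\qquad Y_d=\eta\,D\,C_d\,,\qquad Y_e=\eta\,D\,C_e\,,\qquad D=\diag(\eta\kappa,\kappa,1)\,,
\end{equation}
with $C_{u,d,e}$ bounded as $\eta,\kappa\to0$.

For almost every choice of the couplings in Eq.~\eqref{eq:LY}, these hypotheses and Eq.~\eqref{eq:pattern} hold. They continue to hold in a neighborhood of that choice in the space of all couplings up to a fixed dimension, including $\delta V$ and the non-renormalizable ones. The neighborhood does not depend on $\eta$ or $\kappa$.
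\end{thm}

\begin{proof}
\emph{The texture.} For each species, rotate $(\xi_2,\xi_3)$ so that $\bar\xi$ does not couple to $\xi_3$. By Lemma~\ref{lem:orders} the heavy combination is $\xi_2+\Oc(\kappa)\xi_6+\Oc(\ep)\xi_7$. The Gram--Schmidt procedure gives an orthonormal light basis
\begin{equation}
\xi^{(3)}=\xi_3\,,\qquad\xi^{(2)}=\Oc(1)\xi_6+\Oc(\kappa)\xi_2\,,\qquad\xi^{(1)}=\Oc(1)\xi_7+\Oc(\ep)\xi_2+\Oc(\ep\kappa)\xi_6\,.
\end{equation}
The up-type orders in Tab.~\ref{tab:orders} are products of the weights $(1,\eta\ep,\ep)$ assigned to $(\xi_i,\xi_6,\xi_7)$. This is where the last entry of the table is needed. The light fields $(\xi^{(1)},\xi^{(2)},\xi^{(3)})$ then have weights $(\ep,\kappa,1)$. The down-type weights are $(\eta,\ep,\eta\ep)$, and they become $(\eta\ep,\eta\kappa,\eta)$. Restricting the $\chi_m$ to an orthonormal light basis preserves these bounds. This proves Eq.~\eqref{eq:texture}.

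\emph{Non-degeneracy.} Take the potential $V_0$ and the couplings~\eqref{eq:LY}, and put $k=h\tau/G$. As $\eta,\kappa\to0$, Eqs.~\eqref{eq:Yu} and~\eqref{eq:Yde} give
\begin{equation}
C_u\to\begin{pmatrix}0&-4k\alpha g_2&\alpha g_3\\k\alpha g_2&-4k^2Y_{22}&kY_{23}\\\alpha g_3&-4kY_{23}&Y_{33}\end{pmatrix},\qquad
C_{d,e}\to\begin{pmatrix}\beta\rho&0&0\\\alpha&x_{Q,e}k\rho&0\\0&0&\rho\end{pmatrix}\Lambda N_{d,e}\,.
\end{equation}
The lower-right principal minors of $C_u$, of sizes one, two and three, are nonzero polynomials, as one sees at $g_3=Y_{23}=0$. The matrix $\Lambda N_{d,e}$ is invertible whenever the $8\times8$ matrix with rows $\mathcal R_{d,e}$ and $\Lambda$ is invertible. All these quantities are thus nonzero for almost all couplings. Once each heavy mass row is divided by its leading order, the light bases can be chosen continuously. By Lemma~\ref{lem:orders} the $C$'s are then continuous in all couplings and in $\eta,\kappa$. The minors therefore stay away from zero in a fixed neighborhood.

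\emph{Masses.} The product of the $n$ largest singular values of a $3\times3$ matrix is comparable to its largest $n\times n$ minor. For $Y_u$ these products are $\asymp1,\ \kappa^2,\ \ep^2\kappa^2$. For $Y_d$ and $Y_e$ they are $\asymp\eta,\ \eta^2\kappa,\ \eta^3\ep\kappa$. This gives the masses in Eq.~\eqref{eq:pattern}.

\emph{Mixings.} Write $Y_u$ or $Y_d/\eta$ as $\mathcal Y=DCD'$, with $D'=D$ or $D'=\mathbb I$. Its singular values are $\varsigma_j\asymp D_jD'_j$. Let $l_j$ and $w_j$ be its left and right singular vectors. From $l_3=\mathcal Yw_3/\varsigma_3$ we get $(l_3)_i=\Oc(D_i)$. From $l_1=\varsigma_1(\mathcal Y^\dagger)^{-1}w_1$ we get $(l_1)_i=\Oc(D_1/D_i)$. Up to a phase, $l_2$ is the conjugate of $l_3\times l_1$. Hence the $(i,j)$ entry of the left rotation is $\Oc(\min(D_i/D_j,D_j/D_i))$. This bound is preserved under products, so it holds for the CKM matrix.
\end{proof}

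The doubly lopsided texture has three small parameters in general: two for the $\rep{10}$'s and one for $y_b/y_t$. Here it has two, because $y_b/y_t$ and the hierarchy between the first two generations are both set by $\eta$. For the inputs in Eq.~\eqref{eq:inputs} below,
\begin{align}
\eta:&\quad y_b/y_t=0.014\,,\quad y_\tau/y_t=0.022\,,\quad\sqrt{y_u/y_c}=0.045\,,\quad y_d/y_s=0.05\,,\nn
\kappa:&\quad y_s/y_b=0.021\,,\quad|V_{cb}|=0.047\,,\quad\sqrt{y_c/y_t}=0.057\,,\quad y_\mu/y_\tau=0.059\,.
\end{align}
The outliers are $y_e/y_\mu=0.005$ and $|V_{us}|=0.225$, both formally of order $\eta$. To account for them we need the coefficients.

\subsection{The exact quark and lepton spectra and the CKM matrix}

We write $Y_{u,d}=\mathcal U_{u,d}\,\diag(y)\,\mathcal W_{u,d}^\dagger$. The CKM matrix is then $V_{\rm CKM}=(\mathcal U_u^\dagger\mathcal U_d)^*$.

\begin{thm}\label{thm:fit}
Fix the vacuum~\eqref{eq:VEVs} and any $G,h>0$. Let $V_{\rm CKM}$ be any unitary matrix, and let nine positive numbers satisfy
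\begin{equation}\label{eq:ineq}
y_c\ge4y_u\,,\qquad y_e\le y_d\le y_s\le y_b\le y_\tau\,.
\end{equation}
Then the other couplings in Eq.~\eqref{eq:LY} can be chosen so that exactly three generations are light and have these Yukawa eigenvalues and this CKM matrix.
\end{thm}

\begin{proof}
\emph{Up-type quarks.} Set $g_3=Y_{23}=0$ and $Y_{33}=y_t$. Choose $g_2$ and $Y_{22}$ so that
\begin{equation}\label{eq:upsol}
(a_6g_2)^2=\frac{y_uy_c}{|s_Qs_u|}\,,\qquad
(Y_u)_{22}=\sqrt{y_u^2+y_c^2-y_uy_c\,(R+R^{-1})}\,,\qquad R=\Big|\frac{s_u}{s_Q}\Big|\,.
\end{equation}
The square root is real because $1<R<4\le y_c/y_u$. The upper $2\times2$ block of Eq.~\eqref{eq:Yu} now has determinant $y_uy_c$ and squared norm $y_u^2+y_c^2$. Its singular values are therefore $y_u$ and $y_c$. This fixes $\mathcal U_u$ as a real rotation in the $(1,2)$ plane.

\emph{The light $\repb5$'s.} Let $\mathbf k_1,\dots,\mathbf k_8$ be the standard basis in the space of the $\chi_m$. Choose
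\begin{align}
\lambda^1_2&=\tfrac15(2\mathbf k_1+3\mathbf k_4)\,,& z_2&=\tfrac1{5\tau}(\mathbf k_4-\mathbf k_1)\,,&\lambda^2_2&=\mathbf k_6\,,& f^1&=\mathbf k_8\,,\nn
\lambda^1_3&=\tfrac15(2\mathbf k_2+3\mathbf k_5)\,,& z_3&=\tfrac1{5\tau}(\mathbf k_5-\mathbf k_2)\,,&\lambda^2_3&=\mathbf k_7\,.\label{eq:heavychoice}
\end{align}
Then $\mathcal R_d=\{\mathbf k_4,\mathbf k_5,\mathbf k_6,\mathbf k_7,\mathbf k_8\}$ and $\mathcal R_e=\{\mathbf k_1,\mathbf k_2,\mathbf k_6,\mathbf k_7,\mathbf k_8\}$. We may take $N_d=(\mathbf k_1,\mathbf k_2,\mathbf k_3)$ and $N_e=(\mathbf k_4,\mathbf k_5,\mathbf k_3)$. The matrices $\Lambda N_d$ and $\Lambda N_e$ are thus arbitrary, except that they share their third column.

\emph{Down-type quarks.} Put $\mathcal U_d=\mathcal U_uV_{\rm CKM}^*$. Let $Y_d$ be the lower triangular Cholesky factor of $\mathcal U_d\diag(y_d^2,y_s^2,y_b^2)\,\mathcal U_d^\dagger$. Its third column is $(0,0,x)^T$, where
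\begin{equation}\label{eq:x}
\frac1{x^2}=\big[(Y_dY_d^\dagger)^{-1}\big]_{33}=\frac{|V_{td}|^2}{y_d^2}+\frac{|V_{ts}|^2}{y_s^2}+\frac{|V_{tb}|^2}{y_b^2}\,.
\end{equation}
Hence $y_d\le x\le y_b$, and so $y_e\le x\le y_\tau$.

\emph{Charged leptons.} Take
\begin{equation}
Y_e=\begin{pmatrix}y_ey_\tau/x&0&0\\0&y_\mu&0\\\sqrt{(y_\tau^2-x^2)(x^2-y_e^2)}\big/x&0&x\end{pmatrix}.
\end{equation}
Its $(1,3)$ block has determinant $y_ey_\tau$ and squared norm $y_e^2+y_\tau^2$, so the singular values are as required.

The matrices $E_Q^{-1}Y_d$ and $E_e^{-1}Y_e$ both have the third column $(0,0,x/(\rho\eta))^T$. We can therefore define the first five columns of $\Lambda$ by
\begin{equation}\label{eq:Lambdasol}
\Lambda N_d=E_Q^{-1}Y_d\,,\qquad\Lambda N_e=E_e^{-1}Y_e\,,
\end{equation}
and set the other three to zero.
\end{proof}

\subsection{A benchmark}

As targets we take rounded values that are representative of the SM near $10^{16}$~GeV (see Ref.~\cite{AHS} for precise running parameters):
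\begin{align}
(y_u,y_c,y_t)&=(2.9\times10^{-6},\ 1.45\times10^{-3},\ 0.44)\,,\nn
(y_d,y_s,y_b)&=(6.5\times10^{-6},\ 1.3\times10^{-4},\ 6.1\times10^{-3})\,,\nn
(y_e,y_\mu,y_\tau)&=(2.7\times10^{-6},\ 5.7\times10^{-4},\ 9.7\times10^{-3})\,,\nn
(s_{12},s_{23},s_{13},\delta)&=(0.225,\ 0.047,\ 0.0042,\ 1.14)\,.\label{eq:inputs}
\end{align}
They satisfy Eq.~\eqref{eq:ineq} with a wide margin, so Theorem~\ref{thm:fit} also covers moderately shifted values. We choose
\begin{equation}
\eta=0.05\,,\quad\kappa=0.08\,,\quad\tau=\alpha=0.25\,,\quad\rho=0.4\,,\quad\beta=\sigma=1\,,\quad G=0.5\,,\quad h=0.75\,.
\end{equation}
Then $\theta=0.03$, $\rho\eta=0.02$, $a_6=10^{-3}$ and $a_7=8\times10^{-5}$. The numbers below are rounded evaluations of the formulas in the proof. No scan or numerical fit is involved.

Equation~\eqref{eq:upsol} gives
\begin{equation}
g_2=1.085\,,\qquad Y_{22}=-0.402\,,\qquad Y_{33}=0.44\,,\qquad(\mathcal U_u)_{12}=-(\mathcal U_u)_{21}=-0.0891\,.
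\end{equation}
With the standard parametrization of $V_{\rm CKM}$, the two triangular matrices are
\begin{equation}
10^6\,Y_d=\begin{pmatrix}33.46&0&0\\-57.6-199.4i&235.7&0\\-2715-4222i&3168+1212i&653.6\end{pmatrix},\qquad
10^6\,Y_e=\begin{pmatrix}40.07&0&0\\0&570&0\\9678&0&653.6\end{pmatrix}.
\end{equation}
Equation~\eqref{eq:Lambdasol} then gives Tab.~\ref{tab:bench}.

\begin{table}[htp]
\centering
\begin{tabular}{c|ccccc|c}
\hline\hline
&$m=1$&$2$&$3$&$4$&$5$&norm\\\hline
$f^2_m$&$0.418$&$0$&$0$&$0.501$&$0$&$0.65$\\
$\lambda^3_{2m}$&$-0.793-0.333i$&$0.393$&$0$&$-0.139$&$0.161$&$0.97$\\
$\lambda^3_{3m}$&$-0.136-0.211i$&$0.158+0.061i$&$0.0327$&$0.484$&$0$&$0.57$\\
\hline\hline
\end{tabular}
\caption{The couplings that reproduce Eq.~\eqref{eq:inputs}.}\label{tab:bench}
\end{table}

The individual entries depend on the basis chosen for the $\chi_m$, but the norms do not. Every coupling vector in Tab.~\ref{tab:bench} and Eq.~\eqref{eq:heavychoice} has a norm between $0.57$ and $1.14$. The couplings $G$, $h$, $g_2$, $|Y_{22}|$ and $Y_{33}$ lie between $0.40$ and $1.09$. The zeros were chosen to simplify the inversion, and by Theorem~\ref{thm:texture} the hierarchies do not depend on them. The smallest nonzero entry, $0.0327$, reflects the measured ratio $x/y_b\approx y_d/(y_b|V_{td}|)\approx0.1$. The texture treats this ratio as a number of order one, so it remains a mild accident.

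\subsection{The neutrino masses}

In the vacuum~\eqref{eq:VEVs}, the singlets have mass terms $\chi_6\chi_7$, $n\chi_6$ and $n\chi_7$ of orders $\eta M$, $\ep M$ and $\eta\ep M$, where the subscripts are now $\SU(2)_F$ indices. Their mass matrix has the form $M\,\Gamma\mathcal M\Gamma$. Here $\Gamma=\diag(1,\eta,\ep)$ acts on $(\chi_6,\chi_7,n)$, and $\mathcal M$ is of order one and generically invertible. The Dirac masses from $r^2$ are $\ep v$ times an order-one matrix times $\Gamma$. The seesaw formula then gives $m_\nu=\Oc(\ep^2v^2/M)$, which is far too small.

One can add three gauge singlets with a free Majorana mass matrix and couplings to $\chi_{mA}S_3^A$. This gives an ordinary type-I seesaw with Dirac masses of order $\eta v$, and leaves the charged sector unchanged at tree level. It accommodates the neutrino data but does not explain them.

\subsection{The flavor non-universality}

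Although the $\rep{21}$ appears twice in Eq.~\eqref{eq:fermions}, the gauge group distinguishes all three light generations. By Eq.~\eqref{eq:light10}, the generators of $\SU(2)_F$ restricted to $(\xi^{(1)},\xi^{(2)},\xi^{(3)})$ are
\begin{equation}
T_F^3=\tfrac12\diag(-1,\ c_a^2,\ 0)\,,\qquad(T_F^+)_{jk}=c_a\,\delta_{j2}\,\delta_{k1}\,,\qquad a=Q,u,e\,.
\end{equation}
They vanish on $d^c$ and $L$. The neutral flavor current is thus non-universal, and the charged one connects the first two generations. The corresponding gauge bosons have masses of order $\ep M$, so their effects on low-energy flavor physics are negligible.

%==================================================================
\section{Discussions}\label{sec:disc}
%==================================================================

We have shown that a three-generational $\SU(7)$ theory can produce the charged fermion spectrum and the CKM matrix from its symmetry breaking pattern. The negative conclusion of Ref.~\cite{source} about Frampton's fermion content therefore does not extend to the chain~\eqref{eq:chain}. There are three main findings.

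First, the vacuum is derived. The intermediate VEVs and the composition of the light doublet come from the global minimum of a renormalizable potential, and they persist on an open set of potentials.

Second, the hierarchies follow from gauge invariance. Every allowed operator may be present. The suppression of $y_b$ and $y_\tau$ and the splitting of the first two generations have a common origin in $\Phi/M$.

Third, the relations $m_s\approx m_b$, $m_s=m_\mu$ and $m_b=m_\tau$ of the two-generational model are all absent. The thirteen parameters of the charged sector can be matched exactly.

The construction has the following limitations.
\begin{itemize}
\item There are more couplings than observables. The model predicts the powers in Eq.~\eqref{eq:pattern}, but not their coefficients.
\item Four scalar masses are tuned. Three set the scales $\eta M$, $\ep M$ and $v$, and the fourth keeps $\phi$ and $\Delta$ at the same scale. We have not estimated the constant $c$ in Proposition~\ref{prop:stable}. The benchmark relies only on the exact results.
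\item Loops of fields with mass $M$ generate local operators of the kind covered by Lemma~\ref{lem:orders}. We have not analyzed loops of the fields at the intermediate scales, or the running between the thresholds.
\item The vectorlike fermions form complete $\SU(5)$ multiplets, so they do not repair the gauge coupling unification of non-supersymmetric $\SU(5)$. Unification is also a known difficulty of the $\SU(8)$ theory~\cite{Chen24a}. Split scalar multiplets would have to be studied for this purpose.
\item The $\SU(5)$ leptoquark gauge bosons have mass $5g\tau\ep M$, where $g$ is the gauge coupling. This equals $0.005\,gM$ in the benchmark. A mass of several times $10^{15}$~GeV, as proton stability requires, places $M$ near $2\times10^{18}$~GeV. Planck-suppressed operators are then important, which is why we proved the texture for operators of every dimension.
\end{itemize}

\appendix

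%==================================================================
\section{The vacuum of a general Higgs potential}\label{app:stable}
%==================================================================

We prove Proposition~\ref{prop:stable}, with $M=1$. By the reference point we mean $\eta=\kappa=0$, $\delta V=0$ and $\mu=0$. The symbol $o(1)$ denotes a quantity that vanishes there.

\subsection{The heavy fields}

At the reference point, $V$ vanishes when $P$ is the projector onto $U$ and all other fields are zero. We use gauge transformations to remove the blocks of $P$ that connect $W$ and $U$. The Hessian is a sum of squares of the linearized expressions in Eq.~\eqref{eq:V}. These fix the diagonal blocks of $P$, all of $S_2$, $S_3$ and $A_2$, and all components of $A_1$, $S_1$, $T$ and $K$ except those in Eq.~\eqref{eq:light}. The kernel of the Hessian is therefore exactly the space of light fields $\ell=(\Phi,\zeta,H)$.

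By the analytic implicit function theorem, the equations for the heavy fields have a unique nearby solution $\mathsf h(\ell)$. It is analytic in $\ell$ and in all parameters, and it minimizes $V$ locally at fixed $\ell$. Uniqueness makes it $\mathcal G_0$-covariant. This proves (b). It remains to study the $\mathcal G_0$-invariant function $\mathcal V(\ell)=V(\ell,\mathsf h(\ell))$.

At the reference point, choose $S_2$, $S_3$ and $A_2$ to annihilate line~\eqref{eq:Vf}, and leave the other heavy fields unshifted. The gradient with respect to the heavy fields is then $\Oc(\ell^3)$. Hence $\mathsf h=\Oc(\ell^2)$ and
\begin{align}
\mathcal V={}&|\Phi|^4+|\phi|^4+\|\phi\wedge T\|^2+\|Z-Z^\dagger\|^2+\|T^\dagger T-\tau Z\|^2\nn
&+\|\hat T^\dagger K-3\tau\,\iota_\phi K\|^2+|H|^4+\Oc(\ell^6)\,,\label{eq:quartic}
\end{align}
where $T$, $Z$ and $K$ contain only light fields.

\subsection{The reduced potential}

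The center of $\SU(2)_F$ forces $\mathcal V$ to be even in $\zeta$. Below fourth order in $H$, the center of $\SU(5)$ allows $H$ to appear only together with $H^\dagger$. The possible mass terms
\begin{equation}
\Phi^*\varepsilon^{IJ}\phi_I\phi_J\,,\qquad\Phi^*\varepsilon^{IJ}\Tr(\Delta_I\Delta_J)
\end{equation}
vanish identically, and $\SU(5)$ forbids bilinears that mix $\phi$ and $\Delta$. For all parameters we therefore have
\begin{align}
\mathcal V={}&\mathcal V_0(|\Phi|^2)+m_\phi(|\Phi|^2)\,|\phi|^2+m_\Delta(|\Phi|^2)\,\|\Delta\|^2+\mathcal V_4(\Phi,\zeta)\nn
&+H^\dagger\big[m_H(|\Phi|^2)+\mathcal Q(\Phi,\zeta)\big]H+\Oc(H^4)\,,
\end{align}
with $\mathcal V_4=\Oc(\zeta^4)$ and $\mathcal Q=\Oc(\zeta^2)$.

The derivative of $\mathcal V$ with respect to a parameter is that of $V$, evaluated at $(\ell,\mathsf h(\ell))$. At the reference point, the Jacobian of $(\mathcal V_0'(0),m_\phi(0),m_\Delta(0),m_H(0))$ with respect to $(\mu_1,\dots,\mu_4)$ is therefore the identity.

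We also need the flavor doublet masses of the unperturbed potential, $\delta V=\mu=0$. If $\ep=0$, $\Phi=\eta$ and $H=0$, solving line~\eqref{eq:Vf} shows that $0\le\mathcal V\le\Oc(\zeta^4)$. Both masses then vanish. Since $V_0$ is a polynomial in $\ep^2$, it follows that
\begin{equation}\label{eq:masses}
m_\phi(\eta^2)=\ep^2\,\bar m_\phi(\eta,\ep)\,,\qquad m_\Delta(\eta^2)=\ep^2\,\bar m_\Delta(\eta,\ep)\,,
\end{equation}
with analytic functions $\bar m$. Differentiating $V_0$ with respect to $\ep^2$, and using $\Tr Z=0$, gives $\bar m_\phi(0,0)=-2$ and $\bar m_\Delta(0,0)=-12\tau^2$.

\subsection{The flavor doublets}

Set $\Phi=\eta$ and $\zeta=\ep\tilde\zeta$, and define
\begin{equation}
\tilde{\mathcal V}(\tilde\zeta)=\bar m_\phi|\tilde\phi|^2+\bar m_\Delta\|\tilde\Delta\|^2+\ep^{-4}\,\mathcal V_4(\eta,\ep\tilde\zeta)\,.
\end{equation}
This is analytic in all parameters. At the reference point it equals, up to a constant,
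\begin{equation}
(|\tilde\phi|^2-1)^2+\|\tilde\phi\wedge\tilde T\|^2+\|\tilde Z-\tilde Z^\dagger\|^2+\|\tilde T^\dagger\tilde T-\tau\tilde Z-6\tau^2\,\mathbb I_W\|^2\,,
\end{equation}
which vanishes at $\tilde\phi=e_7$, $\tilde\Delta_7=\tau X$, $\tilde\Delta_6=0$.

We fix the $\SU(2)_F$ gauge by $\tilde\phi_6={\rm Im}\,\tilde\phi_7=0$. We fix $\SU(5)/\GSM$ by requiring the color--weak block of the Hermitian part of $\tilde\Delta_7$ to vanish. On this slice the Hessian is positive definite. Indeed, a null vector must annihilate the four linearized expressions. The first gives $\delta\tilde\phi_7=0$, the second gives $\delta\tilde\Delta_6=0$, and the third makes $\delta\tilde\Delta_7$ Hermitian. The fourth gives
\begin{equation}
X\,\delta\tilde\Delta_7+\delta\tilde\Delta_7\,X-\delta\tilde\Delta_7=0\,.
\end{equation}
The left side multiplies the color block by $-5$ and the weak block by $5$, so both blocks vanish. The remaining block vanishes by the gauge condition.

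\subsection{The stationary point}

For general $\delta V$ we solve the following equations for $\mu_1,\dots,\mu_4$ and for $\tilde\zeta$ on the slice:
\begin{enumerate}
\item[(i)] the two relations~\eqref{eq:masses}, with the functions $\bar m$ of the unperturbed potential;
\item[(ii)] $(2\eta)^{-1}\,\partial\mathcal V/\partial({\rm Re}\,\Phi)=0$ at $\Phi=\eta$;
\item[(iii)] the weak-doublet trace of $m_H+\mathcal Q$ is zero;
\item[(iv)] $\partial\tilde{\mathcal V}/\partial\tilde\zeta=0$.
\end{enumerate}
Equations (i) and (iv) together imply $\partial\mathcal V/\partial\zeta=0$. All the equations are analytic in $(\eta,\kappa)$. The only apparent singularity is a term of order $\ep^4/\eta=\eta^3\kappa^4$ in (ii).

At the reference point, (i)--(iii) reduce to $m_\phi(0)=m_\Delta(0)=\mathcal V_0'(0)=m_H(0)=0$ and do not involve $\tilde\zeta$. The full Jacobian is then block triangular. Its diagonal blocks are invertible by the two preceding subsections. The implicit function theorem gives a unique solution, analytic in $(\delta V,\eta,\kappa)$ in a fixed neighborhood of zero. This neighborhood defines $c$.

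The equations and the slice are $\GSM$-invariant, so the solution is $\GSM$-invariant, and (iii) says that the doublet is massless. For $\delta V=0$, the vacuum~\eqref{eq:VEVs} with $\mu=0$ solves the equations, so it is the solution.

At $\eta=0$ the equations and the slice are also invariant under the element of $\mathcal G_0$ that changes the phase of $\tilde\zeta_6$ and leaves $\tilde\zeta_7$ fixed. By uniqueness, $\tilde\zeta_6=0$ there. By analyticity, $\tilde\zeta_6/\eta$ is analytic. This proves (c).

\subsection{The scalar masses}

The second derivative of $\mathcal V$ along ${\rm Re}\,\Phi$ is $4\eta^2\mathcal V_0''+\Oc(\ep^2)=(8+o(1))\,\eta^2$. On the slice, the Hessian in $\zeta$ is $\ep^2$ times a uniformly positive matrix. The mixed derivatives are
\begin{equation}
\Oc(\eta\ep)\,\big(|m_\phi'|+|m_\Delta'|\big)+\Oc(\ep^3)=o(1)\,\eta\ep\,,
\end{equation}
because Eq.~\eqref{eq:quartic} has no term $|\Phi|^2|\zeta|^2$. The Hessian in $(\Phi,\zeta)$ is therefore positive once $c$ is small enough.

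The field $H$ does not mix with $\Phi$ or $\zeta$, since $\mathcal V$ has no term linear in $H$. By Eq.~\eqref{eq:quartic},
\begin{equation}
\mathcal Q=\ep^2\big[\tau^2(X-3)^2+o(1)\big]\,.
\end{equation}
With a massless doublet, the color triplet has squared mass $(25\tau^2+o(1))\,\ep^2>0$. The Hessian in the heavy fields is positive, so the full Hessian has no other null or negative direction. This proves (a). \hfill$\square$

%==================================================================
\end{document}
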